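\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{lmodern}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}^{P_{\infty}}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\der}{\mathfrak{d}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Realization spaces of algebraic structures via frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yalin's description of the components and homotopy groups of realization spaces of algebras over a prop. The fiber sequence behind it follows from Quillen's Theorem A and the fact that tensor powers preserve cofibrant diagrams on a simplex. The higher homotopy groups are computed from the formality of spheres. The injection on components in the original statement turns out to be a bijection. That statement also omits three hypotheses, and we show by examples that none of them can be dropped.
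\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Motivations}

Let $X$ be a cochain complex whose cohomology $H$ is an algebra over a prop $P$, and let $P_{\infty}$ be a cofibrant resolution of $P$. The ways of lifting this structure to cochains can be collected in two spaces. The first, $Real_{P_{\infty}}(H)$, consists of $P_{\infty}$-structures on the fixed complex $X$. The second is the nerve $\N\R$ of the category of all $P_{\infty}$-algebras with the prescribed cohomology and their quasi-isomorphisms, in the spirit of Goerss and Hopkins \cite{GH}. The main theorem of Yalin's paper \cite[Theorem 0.1]{Yal} compares these spaces and computes the homotopy groups of the first one.

Algebras over a prop do not form a model category in general, which makes the comparison difficult. The proof in \cite{Yal} rests on three other papers. In \cite{Yal1}, functorial path objects are constructed to prove that classification spaces of algebras are homotopy invariant. In \cite{Yal2}, functorial factorizations are constructed in categories of universal twisted sums, in order to extend to props a fiber sequence of Rezk \cite{Rez}. In \cite{Yal4}, homotopy groups are computed by the Lie theory of complete $L_{\infty}$-algebras. The fiber sequence is then localized and replaced by a Borel construction. The proof below uses none of these results or constructions.

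\subsection*{Results in the prop setting}

Write $\gl^r(H)$ for the linear endomorphisms of $H$ of degree $r$. For a $P_{\infty}$-structure $\phi$ on $H$, let $G_{\phi}\subset Aut_{\K}(H)$ be the group of automorphisms induced by zigzags of quasi-isomorphisms of $P_{\infty}$-algebras from $(H,\phi)$ to itself. The quotient $Aut_{\K}(H)/G_{\phi}$ is the one denoted by $Aut_{\K}(H)/Aut_{Ho(Ch_{\K}^{P_{\infty}})}(H,\phi)$ in \cite{Yal}; see the proof of Theorem 2.14 there.

\begin{thm}\label{main}
Let $P$ be a prop with zero differential, $P_{\infty}$ a cofibrant resolution of $P$, and $X$ a complex whose cohomology $H$ is a $P$-algebra. Let $\phi$ range over the $P_{\infty}$-structures on $H$ which realize this algebra.

(1) Suppose that $P_{\infty}$ has non-empty inputs or non-empty outputs. Then each component of $\N\R$ contains some $(H,\phi)$, and there is a bijection
\[
\coprod_{[\phi]\in\pi_0\N\R}Aut_{\K}(H)/G_{\phi}\;\cong\;\pi_0Real_{P_{\infty}}(H).
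\]

(2) Suppose that $\K$ has characteristic zero. For $n\geq 1$ there is a bijection
\[
\pi_n(Real_{P_{\infty}}(H),\phi)\cong H^{1-n}Der_{\phi}(P_{\infty},End_H).
\]
It is additive for $n\geq 2$. For $n=1$ the group law is given by the Hausdorff series, as explained in Remark \ref{hausdorff}.

(3) For $n\geq 2$ we have
\[
\pi_n(\N\R,(H,\phi))\cong\pi_{n-1}(L^HwCh_{\K}^{P_{\infty}}((H,\phi),(H,\phi)),id),
\]
where $L^H$ is the hammock localization. Under the hypothesis of (1) there is an exact sequence
\[
\gl^{-n}(H)\rightarrow\pi_n(Real_{P_{\infty}}(H),\phi)\rightarrow\pi_n(\N\R,(H,\phi))\rightarrow\gl^{1-n}(H).
\]
In particular the middle map is an isomorphism if $\gl^{-n}(H)=\gl^{1-n}(H)=0$.
\end{thm}

Part (1) strengthens the injection of \cite{Yal} to a bijection. On the other hand, we do not prove the statement of \cite{Yal} word for word, because it is false without three conditions which it omits.
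\begin{itemize}
\item It asserts that the middle map in (3) is always an isomorphism. This fails for the initial prop (Example \ref{ex1}).
\item In characteristic zero it puts no condition on inputs or outputs. Then (1) fails for a free prop on two generators, and (3) fails even when $H=0$ (Example \ref{ex2}). In positive characteristic this condition is already part of the setting of \cite{Yal}.
\item It does not restrict the field in (2), although the result it quotes from \cite{Yal4} is proved in characteristic zero. Part (2) fails over $\mathbb{F}_2$ (Example \ref{ex3}).
\end{itemize}

Parts (1) and (3) come from the long exact sequence of the following theorem, first stated in \cite[Theorem 0.1]{Yal2}. Here $Q\{X\}$ is the moduli space of $Q$-algebra structures on $X$.

\begin{thm}\label{fiber}
Let $Q$ be a cofibrant prop with non-empty inputs or non-empty outputs, over any field. For every complex $X$ there is a homotopy fiber sequence over the vertex $X$,
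\[
Q\{X\}\rightarrow\N wCh_{\K}^{Q}\rightarrow\N wCh_{\K},
\]
in which a structure $\varphi$ goes to the algebra $(X,\varphi)$, and the second map forgets the structure.
\end{thm}

The idea is to replace the simplices of the nerve, which are chains of maps, by frames, which are cofibrant diagrams indexed by the faces of a simplex. The structure on a frame can be built one face at a time by lifting against a fibration of props. No choice then has to be functorial, and this removes the main work of \cite{Yal1,Yal2}.

Several ingredients are borrowed. Realizing a doubly indexed object in two orders is Rezk's strategy \cite{Rez}. Extending structures through endomorphism props of diagrams is Fresse's technique, and Lemma \ref{end}(c) is modeled on \cite[Lemma 8.3]{Fre}. Frames of this kind are used for cofibration categories by Schwede \cite{Sch} and by Kapulkin and Szumi{\l}o \cite{KS}. Our contribution is to apply them to algebras over a prop, which do not form such a category. The proof of (2) adapts to props the square-zero method of Block and Lazarev \cite{BL}, and the formula for the bijection is that of Berglund \cite{Ber}. Among later works, \cite{GY} contains an infinitesimal counterpart of the sequence in (3), \cite{HLV} treats cobar constructions of coproperads by means of $\infty$-morphisms, and \cite{PRY} treats coalgebras over cofibrant operads by induction on cells.

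\medskip
\noindent
\textit{Organization}: Section 1 fixes the definitions and lists the results that we quote. Section 2 proves Theorem \ref{fiber} and parts (1) and (3) of Theorem \ref{main}. Section 3 proves part (2), independently of Section 2. Section 4 contains the counterexamples and is not used in the proofs.

\medskip
\noindent
\textbf{Convention.} Complexes are $\mathbb{Z}$-graded cochain complexes over a field $\K$, and $Hom$ is their internal hom. Nerves of large categories are formed in a larger universe.

\section{Moduli spaces and classification spaces}

\subsection{Props and their mapping spaces}

We write $Q(m,n)$ for the operations of a prop $Q$ with $m$ inputs and $n$ outputs. The prop has \emph{non-empty inputs} if $Q(0,0)=\K$ and $Q(0,n)=0$ for $n>0$. Non-empty outputs are defined symmetrically. Let $Ch_{\K}^Q$ be the category of $Q$-algebras and $wCh_{\K}^Q$ its subcategory of quasi-isomorphisms.

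For a diagram of complexes $D$, let $End_D(m,n)$ be the complex of natural transformations $D^{\otimes m}\rightarrow D^{\otimes n}$ of all degrees, tensor powers being taken objectwise. This is a prop. A morphism $Q\rightarrow End_D$, which we call a \emph{$Q$-structure} on $D$, is a lift of $D$ to $Ch_{\K}^Q$.

Fibrations and weak equivalences of props are the componentwise surjections and quasi-isomorphisms. By \cite[Theorems 4.9 and 5.5]{Fre}, they make props with non-empty inputs (or outputs) a semi-model category over any field, and all props a model category in characteristic zero. We use the following standard properties of mapping spaces, for a cofibrant prop $Q$ \cite[Chapter 16]{Hir}.

\begin{itemize}
\item[(M1)] There is a cosimplicial resolution $Q^{\bullet}$ with $Q^0=Q$. Its vertex maps $Q\rightarrow Q^j$ are acyclic cofibrations. The simplicial set $Map(Q,E)=Mor(Q^{\bullet},E)$ is a Kan complex, and $Map(Q,-)$ preserves weak equivalences.
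\item[(M2)] In characteristic zero, $Map(Q,E)\simeq Mor(Q,\Omega_{\bullet}\otimes E)$, where $\Omega_k$ is the algebra of polynomial forms on $\Delta^k$. Indeed $\K\rightarrow\Omega_k$ is a quasi-isomorphism and $\Omega_k\rightarrow\Omega(\partial\Delta^k)$ is onto \cite{BG}, so $\Omega_{\bullet}\otimes E$ is a simplicial resolution of $E$.
\end{itemize}

The moduli space is $Q\{X\}=Map(Q,End_X)$. Any prop $E$ can be truncated to one with non-empty inputs by replacing $E(0,0)$ with $\K$ and the other $E(0,n)$ with $0$. Truncation is right adjoint to the inclusion and preserves fibrations and weak equivalences. So if $Q$ has non-empty inputs, we may compute $Map(Q,E)$ among such props, after truncating $E$.

\subsection{Realization spaces}

A $P_{\infty}$-structure on a complex $A$ induces a $P$-structure $P=H^*P_{\infty}\rightarrow H^*End_A=End_{H^*A}$. As in \cite[Section 2.2]{Yal}, we say that it \emph{realizes} $H$ if $H^*A$ is isomorphic to $H$ as a $P$-algebra. This condition is invariant under homotopies of structures and under quasi-isomorphisms of algebras. It therefore selects unions of components
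\[
Real_{P_{\infty}}(H)\subset P_{\infty}\{X\}\qquad\text{and}\qquad\N\R\subset\N wCh_{\K}^{P_{\infty}}.
\]

Choose representatives of cohomology classes, so that $H\subset X$. The prop $End_{H\subset X}$ is the pullback of
\[
Hom(H^{\otimes m},H^{\otimes n})\rightarrow Hom(H^{\otimes m},X^{\otimes n})\leftarrow Hom(X^{\otimes m},X^{\otimes n}).
\]
Both maps are quasi-isomorphisms and the second is onto. We get weak equivalences $End_H\leftarrow End_{H\subset X}\rightarrow End_X$ which induce the identity of $End_H$ in cohomology. Hence $P_{\infty}\{H\}\simeq P_{\infty}\{X\}$, compatibly with realization spaces. This is how $\phi$ serves as a base point in Theorem \ref{main}, and it allows us to assume $X=H$ in the proof.

\subsection{Recollections on simplicial homotopy theory}

A semi-simplicial object has faces but no degeneracies, and $\|-\|$ denotes its geometric realization. For a semi-simplicial set $Y$, let $simp(Y)$ be the category whose objects are the simplices of $Y$ and whose morphisms are the face inclusions. Its nerve is the barycentric subdivision of $Y$, so $|\N simp(Y)|\cong\|Y\|$ naturally. We quote four classical results.

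\begin{itemize}
\item[(S1)] A functor $t$ induces a weak equivalence of nerves if every comma category $t/A$ has contractible nerve \cite[Theorem A]{Qui}.
\item[(S2)] A levelwise weak equivalence of semi-simplicial spaces realizes to a weak equivalence. If $M\rightarrow Y$ is a map from a semi-simplicial space to a semi-simplicial set, and all face maps induce weak equivalences between its fibers, then the fiber over a vertex is the homotopy fiber of $\|M\|\rightarrow\|Y\|$ at that vertex \cite[Theorems 2.2 and 2.12]{ERW}.
\item[(S3)] For an object $A$ of a category $\mathcal{W}$, the space $L^H\mathcal{W}(A,A)$ obtained by localizing at all morphisms is weakly equivalent to the loop space of $\N\mathcal{W}$ at $A$ \cite{DK1,DK2}.
\item[(S4)] The component of $H$ in $\N wCh_{\K}$ is the classifying space of the homotopy automorphisms of the complex $H$ \cite{DK3}. Thus its fundamental group is $Aut_{\K}(H)$, a zigzag being sent to its effect on cohomology, and its $n$th homotopy group is $\gl^{1-n}(H)$ for $n\geq 2$.
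\end{itemize}

\section{Characterization of realization spaces via frames}

In Sections 2.1 and 2.2 all props have non-empty inputs and endomorphism props are truncated. So only the components $(m,n)$ with $m\geq 1$ have to be considered.

\subsection{Frames and their endomorphism props}

\begin{defn}
Let $D$ be a diagram of complexes indexed by the non-empty subsets of $[k]=\{0,\dots,k\}$, ordered by inclusion. Put $L_{\sigma}D=\colim_{\tau\subsetneq\sigma}D(\tau)$. We call $D$ \emph{cellular} if every map $L_{\sigma}D\rightarrow D(\sigma)$ is injective. A \emph{$k$-frame} is a cellular diagram whose arrows are quasi-isomorphisms. We write $\partial D$ for the restriction of $D$ to the proper subsets of $[k]$.
\end{defn}

\begin{lem}\label{tensor}
If $D$ is cellular and $m\geq 1$, then $D^{\otimes m}$ is cellular.
\end{lem}
\begin{proof}
Forget the differentials. Then $D$ is cellular if and only if it has the form $D(\sigma)=\bigoplus_{\emptyset\neq\tau\subset\sigma}V_{\tau}$, with the inclusions of summands as arrows. Indeed, such a diagram has $L_{\sigma}D=\bigoplus_{\tau\subsetneq\sigma}V_{\tau}$, and conversely one takes for $V_{\sigma}$ a complement of $L_{\sigma}D$, by induction on $\sigma$. Now $D^{\otimes m}$ has the same form, with $V_{\tau_1}\otimes\dots\otimes V_{\tau_m}$ assigned to the non-empty set $\tau_1\cup\dots\cup\tau_m$.
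\end{proof}

\begin{lem}\label{end}
Let $D$ be a $k$-frame and $Z=D([k])$.

(a) The restriction $End_D\rightarrow End_{\partial D}$ is a fibration.

(b) Each evaluation $End_D\rightarrow End_{D(\sigma)}$ is a weak equivalence.

(c) Let $Z\rightarrow A$ be a surjective quasi-isomorphism, and adjoin $A$ to both diagrams as a final object. Then $End_{D\rightarrow A}\rightarrow End_{\partial D\rightarrow A}$ is an acyclic fibration.
\end{lem}
\begin{proof}
Fix $m\geq 1$ and $n\geq 0$. Put $C=D^{\otimes m}$ and $L=L_{[k]}C$. By Lemma \ref{tensor}, $L$ is a subcomplex of $Z^{\otimes m}$.

To extend an operation from $\partial D$ to $D$ is to extend a map $L\rightarrow Z^{\otimes n}$ to $Z^{\otimes m}$. So the map in (a) is a base change of the surjection
\[
Hom(Z^{\otimes m},Z^{\otimes n})\rightarrow Hom(L,Z^{\otimes n}).
\]
Likewise, the map in (c) is a base change of
\[
Hom(Z^{\otimes m},Z^{\otimes n})\rightarrow Hom(L,Z^{\otimes n})\times_{Hom(L,A^{\otimes n})}Hom(Z^{\otimes m},A^{\otimes n}).
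\]
This map is onto, and its kernel $Hom(Z^{\otimes m}/L,\ker(Z^{\otimes n}\rightarrow A^{\otimes n}))$ is acyclic.

For (b), let $B$ be any diagram, and build natural transformations $C\rightarrow B$ one subset at a time. This gives their complex a finite filtration with quotients $Hom(C(\sigma)/L_{\sigma}C,B(\sigma))$. Hence this complex is invariant under objectwise quasi-isomorphisms in $B$. Apply this to the map from $D^{\otimes n}$ to the constant diagram $Z^{\otimes n}$. Since $[k]$ is a final object, we find that evaluation at $[k]$,
\[
End_D(m,n)\rightarrow Hom(Z^{\otimes m},Z^{\otimes n}),
\]
is a quasi-isomorphism. The evaluations at $[k]$ and at $\sigma$ agree after composition with the two quasi-isomorphisms to $Hom(D(\sigma)^{\otimes m},Z^{\otimes n})$, which proves (b).
\end{proof}

\subsection{Moduli spaces as homotopy fibers}

Frames can be restricted along increasing injections $[l]\rightarrow[k]$, so they form a semi-simplicial set $F$. Its vertices are the complexes. For a prop $R$, let $F^R$ be the semi-simplicial set of frames equipped with an $R$-structure. For the initial prop this is $F$ itself.

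\begin{prop}\label{top}
Let $Q$ be cofibrant and let $Q\rightarrow R$ be an acyclic cofibration, for instance the identity. The functor
\[
t:simp(F^R)\rightarrow wCh_{\K}^Q,
\]
which sends a $k$-frame $D$ to $D([k])$ with its induced $Q$-structure, is a weak equivalence on nerves.
\end{prop}
\begin{proof}
Fix a $Q$-algebra $A$. Then $t/A=simp(Y)$, where a $k$-simplex of $Y$ is an element $D$ of $F^R_k$ together with a quasi-isomorphism of $Q$-algebras $D([k])\rightarrow A$. We claim that for all $k\geq 0$, every map from the boundary of the semi-simplicial $k$-simplex to $Y$ extends to the simplex.

Such a map is a diagram $D'$ on the proper non-empty subsets of $[k]$, whose restriction to each face is a frame, together with an $R$-structure on $D'$ and compatible quasi-isomorphisms of $Q$-algebras $D'(\sigma)\rightarrow A$. In complexes, factor $\colim D'\rightarrow A$ as an injection $\colim D'\rightarrow Z$ followed by a surjective quasi-isomorphism $Z\rightarrow A$. Setting $D([k])=Z$ defines a frame $D$ with $\partial D=D'$. Now solve these two lifting problems in turn:
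\[
\xymatrix{
 & End_{D\rightarrow A}\ar@{->>}[d]^{\sim} & & Q\ar[r]\ar[d]_{\sim} & End_D\ar@{->>}[d]\\
Q\ar[r]\ar@{-->}[ur] & End_{\partial D\rightarrow A} & & R\ar[r]\ar@{-->}[ur] & End_{\partial D}.
}
\]
The first lift exists by Lemma \ref{end}(c), and it provides the top arrow of the second problem. The second lift exists by Lemma \ref{end}(a). This proves the claim.

The cone on $Y$ is obtained from $Y$ by attaching simplices, so by the claim it retracts onto $Y$. Hence $\|Y\|$ is contractible, and (S1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
Suppose that $Q$ has non-empty inputs, and put
\[
M_{k,j}=F_k^{Q^j}=\coprod_{D\in F_k}Mor(Q^j,End_D).
\]
We realize $M$ in the two possible orders.

Realizing first in $j$ gives a semi-simplicial space over $F$ whose fiber over $D$ is $Map(Q,End_D)$. By Lemma \ref{end}(b), restriction to a face is a weak equivalence $End_D\rightarrow End_{d_iD}$. So by (M1) and (S2), the homotopy fiber of $\|M\|\rightarrow\|F\|$ at $X$ is $Q\{X\}$.

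Realizing first in $k$ gives the spaces $\|F^{Q^j}\|$. The map $F^Q\rightarrow F^{Q^j}$ induced by $Q^j\rightarrow Q^0$ commutes with the functors $t$ of Proposition \ref{top}, where $Q\rightarrow Q^j$ is any vertex map. It is therefore a weak equivalence. By (S2), so is the inclusion of $\|F^Q\|=\|M_{\bullet,0}\|$ in $\|M\|$.

Applying Proposition \ref{top} to $Q$ and to the initial prop, we obtain a commutative diagram
\[
\xymatrix{
\|M\|\ar[d] & \|F^Q\|\ar[l]_-{\sim}\ar[r]^-{\sim}\ar[d] & |\N wCh_{\K}^Q|\ar[d]\\
\|F\|\ar@{=}[r] & \|F\|\ar[r]^-{\sim} & |\N wCh_{\K}|.
}
\]
A vertex $\varphi$ of $Q\{X\}$ is a vertex of $F^Q$, and $t$ sends it to $(X,\varphi)$. This proves the theorem for non-empty inputs.

For non-empty outputs, reverse all arrows between complexes. Frames are then contravariant, with $D(\sigma)\rightarrow\lim_{\tau\subsetneq\sigma}D(\tau)$ surjective, and the roles of $m$ and $n$ are exchanged. The proofs dualize line by line, because all the limits, colimits and direct sums in them are finite.
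\end{proof}

\subsection{Connected components and homotopy automorphisms}

\begin{proof}[Proof of parts (1) and (3) of Theorem \ref{main}]
The first assertion of (3) is (S3) for $\mathcal{W}=wCh_{\K}^{P_{\infty}}$, since $\N\R$ is a union of components of $\N\mathcal{W}$.

Let $B$ be the component of $H$ in $\N wCh_{\K}$. Restricting Theorem \ref{fiber} to the components which realize $H$ gives a homotopy fiber sequence
\[
Real_{P_{\infty}}(H)\rightarrow\N\R\rightarrow B.
\]
By (S4), its long exact sequence contains the exact sequence of (3).

As $B$ is connected, the fiber meets every component of $\N\R$, so each component contains some $(H,\phi)$. The components of the fiber which map to the component of $(H,\phi)$ form one orbit of $\pi_1B=Aut_{\K}(H)$. The stabilizer of $[\phi]$ is the image of $\pi_1(\N\R,(H,\phi))$. Loops in a nerve are represented by zigzags, so this image is $G_{\phi}$. This proves (1).
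\end{proof}

\begin{rem}
One may prefer to divide by the image of all automorphisms of $(H,\phi)$ in the homotopy category of $P_{\infty}$-algebras. This image contains $G_{\phi}$, so (1) gives an injection for that quotient too, by choosing representatives of cosets.
\end{rem}

\section{Higher homotopy groups and derivations}

Let $\phi:Q\rightarrow E$ be a morphism of props. A \emph{derivation} of degree $r$ is an equivariant map $\theta:Q\rightarrow E$ of degree $r$ such that
\[
\theta(a\circ b)=\theta(a)\circ\phi(b)+(-1)^{r|a|}\phi(a)\circ\theta(b)
\]
for both the horizontal and the vertical composition. Derivations form a complex $\der$, with differential $\partial\theta=d\theta-(-1)^r\theta d$. The deformation complex $Der_{\phi}(Q,E)$ is $\der$ regraded so that first order deformations of $\phi$ lie in degree $1$. Thus $H^{1-n}Der_{\phi}(Q,E)=H^{-n}\der$.

Since $Real_{P_{\infty}}(H)$ is a union of components of $Map(P_{\infty},End_H)$, part (2) of Theorem \ref{main} is a case of the following statement. We use the model (M2) of the mapping space.

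\begin{thm}\label{sphere}
Let $\K$ have characteristic zero and let $Q$ be cofibrant. Let $n\geq 1$ and $\omega=dt_1\cdots dt_n\in\Omega_n$. Then $\theta\mapsto\phi+\omega\theta$ induces a bijection
\[
H^{-n}\der\rightarrow\pi_n(Map(Q,E),\phi),
\]
which is a group isomorphism for $n\geq 2$.
\end{thm}
\begin{proof}
For an augmented commutative dg algebra $A$, let $[A]$ be the set of homotopy classes of maps $Q\rightarrow A\otimes E$ in the model category of props over $E$. The source is cofibrant and the target is fibrant. The functor $A\mapsto A\otimes E$ preserves finite limits, surjections and quasi-isomorphisms. Hence $[A]$ is invariant under quasi-isomorphisms, and it can be computed with any path object $A\stackrel{\sim}{\rightarrow}A'\twoheadrightarrow A\times_{\K}A$.

For a finite simplicial set $T$, maps $Q\rightarrow\Omega(T)\otimes E$ are the same as maps $T\rightarrow Map(Q,E)$, since both sides turn finite colimits in $T$ into limits. Let $S^n=\Delta^n/\partial\Delta^n$. The forms on the reduced cylinder $S^n\wedge\Delta^1_+$ are a path object for $\Omega(S^n)$, so
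\[
[\Omega(S^n)]=\pi_n(Map(Q,E),\phi).
\]
The form $\omega$ is closed, vanishes on $\partial\Delta^n$, has square zero and has non-zero integral. So $\K\oplus\K\omega$ is a quasi-isomorphic subalgebra of $\Omega(S^n)$, and $[\K\oplus\K\omega]\cong[\Omega(S^n)]$.

Let $V$ be a finite dimensional complex with zero product. By the definition of derivations, the maps $Q\rightarrow(\K\oplus V)\otimes E$ over $E$ are the sums of $\phi$ and a cocycle of degree $0$ in $V\otimes\der$. For $V=\K\omega$ these are the maps $\phi+\omega\theta$ with $\theta\in\der^{-n}$ a cocycle. A path object is given by $V=C^*(\Delta^1)\otimes\K\omega$, where $C^*(\Delta^1)$ denotes the cellular cochains of the interval. A homotopy from $\theta_0$ to $\theta_1$ is then an element $\eta\in\der^{-n-1}$ with $\theta_1-\theta_0=\pm\partial\eta$. Hence $[\K\oplus\K\omega]=H^{-n}\der$, which proves the bijection.

Let $n\geq 2$, and consider the degenerate forms $s_{n-1}\omega$ and $s_n\omega$ on $\Delta^{n+1}$. All their products vanish because $2n>n+1$. So for cocycles $\theta$ and $\theta'$, the map $\phi+(s_{n-1}\omega)\theta+(s_n\omega)\theta'$ is an $(n+1)$-simplex. Its last three faces correspond to $\theta$, $\theta+\theta'$ and $\theta'$, and its other faces are constant. This is the relation which defines the sum in $\pi_n$.
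\end{proof}

\begin{rem}\label{hausdorff}
The group law for $n=1$ is found in the same way. Let $\mathfrak{f}$ be the completed free Lie algebra on $x,y$ and let $C$ be its continuous Chevalley--Eilenberg algebra. The projection of $C$ onto the square-zero algebra $\K\oplus\K x^*\oplus\K y^*$ is a quasi-isomorphism. So for cocycles $\theta,\theta'\in\der^{-1}$, the map $\phi+x^*\theta+y^*\theta'$ lifts to $\Phi:Q\rightarrow C\otimes E$. Pairing the linear part of $\Phi$ with a Lie series $w\in\mathfrak{f}$ gives a cocycle $w(\theta,\theta')$.

Let $h=\log(e^xe^y)$. Choose $\gamma\in\exp(\Omega_2^0\widehat{\otimes}\mathfrak{f})$ with restrictions $e^{tx}$, $e^xe^{ty}$ and $e^{th}$ to the three edges of $\Delta^2$. The flat connection $\gamma^{-1}d\gamma$ is a morphism $C\rightarrow\Omega_2$. It turns $\Phi$ into a $2$-simplex whose edges correspond to $\theta$, $\theta'$ and $h(\theta,\theta')$. So the product of loops is $h(\theta,\theta')$. When $Der_{\phi}$ is a complete convolution Lie algebra, as in \cite{Yal4}, one can take $\Phi$ to be induced by the Lie morphism $x\mapsto\theta$, $y\mapsto\theta'$, and this is the usual Hausdorff product.
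\end{rem}

\section{Necessity of the hypotheses}

\begin{example}[Endomorphisms of negative degree]\label{ex1}
Let $P=P_{\infty}$ be the initial prop, whose algebras are the complexes. Fix $n\geq 2$ and let $H$ consist of one line in degree $0$ and one in degree $n-1$. Then $Real_{P_{\infty}}(H)$ is contractible, while $\pi_n\N\R=\gl^{1-n}(H)=\K$ by (S4). So the exact sequence in (3) cannot be replaced by an isomorphism.

The discrepancy arises in the proof of \cite[Theorem 2.8]{Yal}, where the homotopy automorphisms of $H$ are identified with the discrete group $Aut_{\K}(H)$. This identification holds only when $H$ is concentrated in one degree. In that case Theorem \ref{main}(3) gives the isomorphisms for all $n\geq 2$.
\end{example}

\begin{example}[Empty inputs and empty outputs]\label{ex2}
Let $\K$ have characteristic zero. Let $P=P_{\infty}$ be free on generators $b\in P(2,0)$ and $c\in P(0,2)$ of degree $0$. Every $P$-algebra $A$ has the endomorphism $T_A=(b\otimes 1)(1\otimes c)$. Given a morphism $f:A\rightarrow B$, put
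\[
g=(b_B\otimes 1)(1\otimes f\otimes 1)(1\otimes c_A):B\rightarrow A.
\]
Then $gf=T_A$ and $fg=T_B$. So $T_A$ is nilpotent if and only if $T_B$ is, and nilpotence of $T$ is constant on the components of $\N wCh_{\K}^P$.

Let $V\neq 0$ be a finite dimensional acyclic complex and $X=V\oplus V^*$. Taking $b=c=0$ gives $T=0$. Taking for $b$ and $c$ the evaluation and the coevaluation of $V$ makes $T$ the projection onto $V^*$. Hence $\N\R$ has at least two components. But $H=0$, so $Real_{P_{\infty}}(H)\simeq P\{0\}$ is a point. Thus there is no injection as in (1). The same example shows that Theorem \ref{fiber} needs its hypothesis on inputs or outputs, which \cite{Yal2} omits in characteristic zero.

For (3), let $P=P_{\infty}$ be free on one generator of degree $2$ in $P(0,0)$, and let $H=0$. The generator acts by zero on every algebra, so $\N\R$ is contractible by (S4). However $\pi_2Real_{P_{\infty}}(H)=\K$ by Theorem \ref{sphere}.
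\end{example}

\begin{example}[Positive characteristic]\label{ex3}
The obstruction is the Steenrod operation $Sq^0$, as in Mandell's work \cite{Man}; see also \cite{RiL}. Let $\K=\mathbb{F}_2$, let $\tau\in\Sigma_2$ be the transposition, and let $W$ be the standard free resolution of the trivial $\Sigma_2$-module. Let $P_{\infty}$ be freely generated by $\ell\in P_{\infty}(1,0)$ of degree $0$ and $b_i\in P_{\infty}(2,0)$ of degree $-i$ for $i\geq 0$, with
\[
d\ell=db_0=0,\qquad db_1=(1+\tau)b_0+\ell\otimes\ell,\qquad db_{i+1}=(1+\tau)b_i\quad(i\geq 1).
\]
This prop is cofibrant and has non-empty inputs. Filter its components by the number of factors $\ell$. The quotients are sums of tensor powers of $W$, so the cohomology lies in degree $0$, and $P_{\infty}$ is a resolution of $P=H^0P_{\infty}$.

Let $H$ be a line in degree $1$, let $E=End_H$, and let $v$ be the generator of $E(1,0)$, of degree $-1$. Let $\phi$ send all generators to zero. The differential of $\der$ vanishes, and $\der^{-1}$ has the basis $\ell\mapsto v$ and $b_1\mapsto v\otimes v$. So $H^0Der_{\phi}(P_{\infty},E)$ has four elements.

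To compute $\pi_1$, let $Q$ be obtained from $P_{\infty}$ by adjoining $u\in Q(1,0)$ with $du=\ell$. Replace $b_1$ by $b_1+u\otimes\ell$ and $b_2$ by $b_2+u\otimes u$. This exhibits $Q$ as the free prop on the sum of $W$ and the acyclic complex spanned by $u$ and $\ell$. Therefore
\[
\pi_kMap(Q,E)=H^{-k}Hom_{\Sigma_2}(W,E(2,0)),
\]
which has two elements for $k=0$ and for $k=1$. The component of a map is detected by its value on $b_2+u\otimes u$.

The homotopy fiber of $Map(Q,E)\rightarrow P_{\infty}\{H\}$ at $\phi$ is the space of maps to $E$ from the free prop on the cocycle $u$. It is equivalent to the two points $u\mapsto 0$ and $u\mapsto v$. These send $b_2+u\otimes u$ to $0$ and to $v\otimes v$, so they lie in different components of $Map(Q,E)$. The long exact sequence now gives $\pi_1(P_{\infty}\{H\},\phi)\cong\pi_1Map(Q,E)$. This group has two elements, not four, so (2) fails.
\end{example}

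\begin{thebibliography}{99}

\bibitem{Ber} A. Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_{\infty}$-algebras}, Homology Homotopy Appl. 17 (2015), 343--369.

\bibitem{BL} J. Block, A. Lazarev, \emph{Andr\'e--Quillen cohomology and rational homotopy of function spaces}, Adv. Math. 193 (2005), 18--39.

\bibitem{BG} A. K. Bousfield, V. K. A. M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. 179 (1976).

\bibitem{DK1} W. G. Dwyer, D. M. Kan, \emph{Simplicial localizations of categories}, J. Pure Appl. Algebra 17 (1980), 267--284.

\bibitem{DK2} W. G. Dwyer, D. M. Kan, \emph{Calculating simplicial localizations}, J. Pure Appl. Algebra 18 (1980), 17--35.

\bibitem{DK3} W. G. Dwyer, D. M. Kan, \emph{A classification theorem for diagrams of simplicial sets}, Topology 23 (1984), 139--155.

\bibitem{ERW} J. Ebert, O. Randal-Williams, \emph{Semi-simplicial spaces}, Algebr. Geom. Topol. 19 (2019), 2099--2150.

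\bibitem{Fre} B. Fresse, \emph{Props in model categories and homotopy invariance of structures}, Georgian Math. J. 17 (2010), 79--160.

\bibitem{GY} G. Ginot, S. Yalin, \emph{Derived deformation theory of algebraic structures}, arXiv:1910.07255.

\bibitem{GH} P. G. Goerss, M. J. Hopkins, \emph{Moduli spaces of commutative ring spectra}, in Structured ring spectra, London Math. Soc. Lecture Note Ser. 315 (2004), 151--200.

\bibitem{Hir} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{HLV} E. Hoffbeck, J. Leray, B. Vallette, \emph{Simplicial properadic homotopy}, arXiv:2505.22004.

\bibitem{KS} K. Kapulkin, K. Szumi{\l}o, \emph{Quasicategories of frames of cofibration categories}, arXiv:1506.08681.

\bibitem{Man} M. A. Mandell, \emph{$E_{\infty}$ algebras and $p$-adic homotopy theory}, Topology 40 (2001), 43--94.

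\bibitem{PRY} D. Petersen, V. Roca i Lucio, S. Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem{Qui} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer (1973), 85--147.

\bibitem{Rez} C. Rezk, \emph{Spaces of algebra structures and cohomology of operads}, Ph.D. thesis, MIT, 1996.

\bibitem{RiL} V. Roca i Lucio, \emph{Higher Lie theory in positive characteristic}, arXiv:2306.07829.

\bibitem{Sch} S. Schwede, \emph{The $p$-order of topological triangulated categories}, J. Topol. 6 (2013), 868--914.

\bibitem{Yal} S. Yalin, \emph{Realization spaces of algebraic structures on cochains}, arXiv:1503.03724.

\bibitem{Yal1} S. Yalin, \emph{Classifying spaces of algebras over a prop}, arXiv:1207.2964.

\bibitem{Yal2} S. Yalin, \emph{Function spaces and classifying spaces of algebras over a prop}, arXiv:1502.01652.

\bibitem{Yal4} S. Yalin, \emph{Moduli stacks of algebraic structures and deformation theory}, J. Noncommut. Geom. 10 (2016), 579--661.

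\end{thebibliography}

\end{document}
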